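\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\enc}{\mathrm{ENC}}
\newcommand{\dec}{\mathrm{DEC}}
\newcommand{\davg}{d_{\mathrm{avg}}}
\newcommand{\uavg}{u_{\mathrm{avg}}}
\newcommand{\eps}{\varepsilon}

\title{Local Decode and Update with a Single Queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vatedka and Tchamkerten proved that a memoryless source can be compressed
universally, at a rate within $\eps$ of its entropy, so that reading or
replacing a fragment costs on average a number of bit probes proportional to
its length. Their construction has $\Theta(\sqrt{\log n})$ levels at
blocklength $n$. This paper gives a short proof with one level. Every block of
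the message owns a slot of fixed size, bits that do not fit are carried into
the next slot, and one flag per slot records whether anything is carried. The
analysis consists of Hoeffding's inequality and the monotonicity of a queue.
The proof also yields slightly better bounds: a fragment of length $s$ costs
$O(s+1/\eps^2)$ probes, the error probability is exponentially small, and
encoding and decoding take linear time.
\end{abstract}

\section{Introduction}
A large file kept in compressed form on a server is often read and edited in
small pieces. With a conventional compressor, each such request may involve the
whole codeword. One would like its cost to depend only on the size of the piece.

Let $X^n$ be i.i.d.\ with law $p$. Write $\davg(s)$ for the average number of
codeword bits read to recover $s$ consecutive symbols, and $\uavg(s)$ for the
average number read and written to replace them. The main theorem of Vatedka and
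Tchamkerten~\cite{VT} provides a universal scheme with rate $H(p)+\eps$, error
probability $2^{-2^{\Omega(\sqrt{\log n})}}$, and
\begin{equation}\label{eq:VT}
\davg(s),\ \uavg(s)=O\Big(\max\Big\{s,\ \frac1{\eps^2}\log\frac1\eps\Big\}\Big),
\end{equation}
where the implied constant depends on $p$ but not on $n$ or $\eps$. For fixed
$\eps$ and $p$, encoding and decoding take time $O(n\log n)$, and a local
operation takes expected time $\Theta(s)$.

We prove this theorem in full by a simpler construction. At rate $R=H(p)+\eps$
it has the following properties:
\begin{itemize}
\item The scheme depends on the source only through the alphabet and the rate,
and the encoder can choose the rate from the data.
\item The error probability is $2^{-\Omega(n)}$.
\item The local costs are $\davg(s)\le Rs+O(1/\eps^2)$ and
$\uavg(s)\le 2Rs+O(1/\eps^2)$.
\item Encoding and decoding take time $O(n)$, and a local operation takes
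expected time $\Theta(s)$.
\end{itemize}
The only result used without proof is Hoeffding's inequality.

\subsection*{Related works: word-RAM, bitprobe and buffer models}
In the word-RAM model, near-entropy storage with constant-time access is known
for static arrays~\cite{Patrascu} and for dynamic ones~\cite{BHKLZ}; see
also~\cite{KMV} on low-complexity random access. A word has $\Omega(\log n)$
bits, so these guarantees do not give a constant number of bit probes.

In the bitprobe model, constant local decodability near entropy was obtained by
Mazumdar, Chandar and Wornell~\cite{MCW}, and universally by Tatwawadi, Bidokhti
and Weissman~\cite{TBW}. Constant update efficiency was obtained by Montanari
and Mossel~\cite{MM}. The scheme of~\cite{VT} achieves both on average, and we
know of no other proof of that theorem. Vatedka, Chandar and
Tchamkerten~\cite{VCT} later achieved $O(\log\log n)$ for both costs in the
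worst case.

The ingredients of our scheme are classical. Feeding variable-length codewords
into a buffer that drains at a fixed rate, and bounding its overflow
probability exponentially, goes back to Jelinek~\cite{Jelinek}. The buffer
content obeys Lindley's recursion~\cite{Lindley}. Redmill and
Kingsbury~\cite{RK} pack variable-length blocks into equal slots for error
resilience. The closest layout we know for random access is that of Cantone and
Faro~\cite{CF}. They give each symbol a fixed number of bit positions and defer
the excess bits of its Huffman codeword to later positions, obtaining expected
constant access overhead with $O(n)$ bits beyond the Huffman length. Marker
bits that delimit displaced entries appear in Cleary's compact hash
tables~\cite{Cleary}. Bounding a cluster through an overloaded interval is the
usual analysis of linear probing; see, \emph{e.g.},~\cite{PPR}. Our block code
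is the standard enumerative universal code~\cite{Cover,Davisson}. The
contribution here is to show that these ideas together give the whole theorem
of~\cite{VT}, including updates and universality.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states
the results. Section~\ref{sec:proof} contains the scheme and the proofs, and
Section~\ref{sec:conclusion} concludes.

\subsection*{Notation}
Logarithms are binary. The alphabet $\cX$ is finite and known, and $H=H(p)$ is
the entropy of the source. We write $x_i^j=(x_i,\dots,x_j)$, and $p(w)$ for the
probability of a string $w$ under the i.i.d.\ law. The empty string has
probability one.

\section{Queries and updates on a compressed message}\label{sec:model}
We use the model of~\cite{VT}. An $(n,R)$ scheme has an encoder
$\enc:\cX^n\to\{0,1\}^{\lfloor nR\rfloor}$ and a decoder $\dec$. Its error
probability is $P_e=\Pr[\dec(\enc(X^n))\ne X^n]$. It also has two local
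algorithms, which must be correct on every message that $\dec$ recovers. Time
is counted in operations on $O(\log n)$-bit words, the size of an index, while
probes are counted in single bits.

\subsection{Queries}
The local decoder receives $(i,s)$, reads codeword bits adaptively, and returns
$x_i^{i+s-1}$. We let $\davg(s)$ be the expected number of bits read when the
message is $X^n$, maximized over $i$.

\subsection{Updates}
The local updater receives $i$ and a new fragment $\tilde x_i^{i+s-1}$. It can
learn about the message only by probing the codeword. It must turn $\enc(x^n)$
into $\enc(\tilde x^n)$, where $\tilde x^n$ is the message with the fragment
replaced. We let $\uavg(s)$ be the expected number of bits read plus bits
written, maximized over $i$, when the new fragment is i.i.d.\ with law $p$ and
independent of $X^n$. In particular, $\tilde X^n$ has the same law as $X^n$.

Both expectations are over all messages, including those on which $\dec$ fails.

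\section{Main results}\label{sec:results}

\begin{theorem}[Fixed slots with carry]\label{thm:main}
Fix $0<\eps\le1/2$ and $\eps\le R\le\log|\cX|+1$. For all sufficiently large
$n$ there is an explicit $(n,R)$ scheme which, simultaneously for all $p$ with
$H(p)+\eps\le R$, has $P_e\le 2^{-\Omega(n)}$ and
\[
\davg(s)\le Rs+\frac{\alpha}{\eps^2},\qquad
\uavg(s)\le 2Rs+\frac{\alpha}{\eps^2}\qquad(1\le s\le n).
\]
The constant $\alpha$ depends only on $\cX$ and $p$. Encoding and decoding take
time $O(n)$, and local decoding and updating take expected time $\Theta(s)$.
The constants in the time bounds and in the error exponent depend only on
$\cX$, $p$ and $\eps$.
\end{theorem}

The universal encoder of~\cite{VT} is not told the rate. It estimates the
source and records its parameters in a preamble. The same can be done here.

\begin{corollary}[Rate chosen from the data]\label{cor:universal}
Fix $0<\eps\le1/2$. There is a scheme depending only on $\cX$, $\eps$ and $n$
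such that, for every $p$ and all sufficiently large $n$, the following hold.
With probability $1-2^{-\Omega(n)}$, the codeword has at most $n(H(p)+\eps)$
bits and is decoded correctly. Both $\davg(s)$ and $\uavg(s)$ are at most
$\alpha'(s+1/\eps^2)$ for $1\le s\le n$, where $\alpha'$ depends only on $\cX$
and $p$. The running times are those of Theorem~\ref{thm:main}.
\end{corollary}

\subsection*{Discussion}
Since $\log(1/\eps)\ge1$, these bounds imply~\eqref{eq:VT}, and the error and
time bounds are at least as strong as those of~\cite{VT}. The main theorem
of~\cite{VT} therefore follows, whether the rate is prescribed or estimated.

In~\cite{VT}, atypical blocks are passed up a hierarchy of ever larger
neighborhoods. This calls for block sizes and thresholds at each level, a
second code for the upper levels, recursive estimates of the probability of
reaching each level, and an updater that moves data between levels.
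Universality is then obtained from a redundancy bound for Lempel--Ziv coding.
The proof below has one block size and one code, which is universal from the
start. A single tail bound controls the error probability and both local costs.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Intuition}
Compress blocks of constant length separately, and give each a slot slightly
larger than its average codeword. Some codewords will not fit, so let the
excess spill into the following slots. The number of waiting bits is a queue
with negative drift, and it empties often. If we flag the slots where it is
empty, the codeword splits into short pieces that can be found and decoded
separately. An update disturbs the queue only until its old and new versions
are both empty.

\subsection{Compression scheme}
\subsubsection{Parameters}
Put $r=|\cX|\lceil\log(b+1)\rceil+1$, where $b$ is the least integer with
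\[
b\ge1/\eps^2\quad\text{and}\quad r+2\le\eps b/4 .
\]
The first condition gives $\eps b\ge\sqrt b$, so the second holds once $b$
exceeds a constant depending on $|\cX|$. Hence $b=O(1/\eps^2)$.

The codeword consists of $m$ \emph{slots}, each with one flag bit and $k$ data
bits, where
\[
k+1=\lfloor b(R-\eps/2)\rfloor,\qquad m=\lfloor nR/(k+1)\rfloor .
\]
The slots occupy at most $nR$ bits, and any remaining bits are zero. If
$H+\eps\le R$, then $k\ge b(H+\eps/2)-2$, and so
\begin{equation}\label{eq:k}
k\ge b(H+\eps/4)+r .
\end{equation}
Since $R/(R-\eps/2)\ge1+\eps/(2R)$, the number of \emph{spare} slots satisfies
\begin{equation}\label{eq:g}
g:=m-\lceil n/b\rceil\ge\frac{\eps n}{2Rb}-2 .
\end{equation}
We take $n$ large enough that $g\ge0$. Split $x^n$ into $\lceil n/b\rceil$
blocks of length $b$, the last possibly shorter, and append $g$ empty blocks.
Call the resulting blocks $w_1,\dots,w_m$.

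\subsubsection{The block code}
To encode a string $w$ of length at most $b$, first write how often each letter
occurs in it, using $\lceil\log(b+1)\rceil$ bits per letter of $\cX$. Then
write its lexicographic rank among the $T(w)$ strings with those counts, using
$\lceil\log T(w)\rceil$ bits. The counts determine the total length $\ell(w)$,
so the code is prefix-free. The $T(w)$ strings are equally likely under every
$p$, so $T(w)p(w)\le1$ and
\begin{equation}\label{eq:len}
\ell(w)\le r+\log\frac1{p(w)} .
\end{equation}

\subsubsection{The layout}
Let $\ell_j=\ell(w_j)$, and define the \emph{backlog} by
\begin{equation}\label{eq:queue}
q_0=0,\qquad q_j=\max\{0,\ q_{j-1}+\ell_j-k\}\quad(1\le j\le m).
\end{equation}
The flag of slot $j$ is $1$ if $q_j=0$, and $0$ otherwise. An index $j$ is a
\emph{cut} if $q_j=0$ or $j=m$. If $a<e$ are consecutive cuts, the interval
$\{a+1,\dots,e\}$ is a \emph{run}. The backlog is zero at $a$ and positive
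strictly between $a$ and $e$, so
\begin{equation}\label{eq:run}
q_j=\max\{0,\ \ell_{a+1}+\dots+\ell_j-(j-a)k\}\qquad(a<j\le e).
\end{equation}

For each run, concatenate the codewords of its blocks and write them in the
data bits of its slots, padded with zeros. By~\eqref{eq:run}, they fit whenever
$q_e=0$. Thus only the last run can fail to fit, and this happens exactly when
$q_m>0$. We call that event \emph{overflow}, and in that case we truncate the
contents of the last run.

The flags reveal the runs, and a run of $t$ slots that fits is decoded by
parsing $t$ codewords from its data bits. The global decoder does this for
every run. It reports failure if the last flag is $0$, so $P_e$ is the
probability of overflow.

\subsection{Local decoding}
Suppose that the requested fragment begins in block $j$ and ends in block $j'$.
\begin{itemize}
\item Scan the flags leftwards from slot $j-1$ to find the last cut $a<j$.
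\item Read slots $a+1,\dots,e$, where $e$ is the first cut with $e\ge j'$.
\item Decode these runs and return the fragment, or report failure if one of
them has overflowed.
\end{itemize}

\subsection{Local updating}
Keep $j,j',a,e$ as above. Let $\tilde q$ be the backlog of the new message
$\tilde x^n$, and let $\tilde e$ be its first cut with $\tilde e\ge j'$.

\begin{lemma}\label{lem:window}
The index $a$ is a cut of both messages, and $f=\max\{e,\tilde e\}$ is their
first common cut at or after $j'$. The two codewords agree outside slots
$a+1,\dots,f$.
\end{lemma}
\begin{proof}
The messages agree before block $j$. Hence they have the same backlogs up to
$a$, and the same contents in slots $1,\dots,a$.

Suppose that $q_{j'}\ge\tilde q_{j'}$; the other case is symmetric. The
messages agree after block $j'$, and the right side of~\eqref{eq:queue} is
nondecreasing in the previous backlog. Therefore $q_i\ge\tilde q_i$ for all
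$i\ge j'$. In particular $e$ is also a cut of $\tilde x^n$, so $f=e$ is the
first common cut at or after $j'$. If $f<m$, both queues are empty at $f$ and
receive the same blocks afterwards, so all later slots agree.
\end{proof}

The updater works as follows.
\begin{itemize}
\item Find $a$ by scanning the flags.
\item Read and decode the old runs one at a time, starting at slot $a+1$.
Substitute the new symbols and compute $\tilde q$ from $\tilde q_a=0$. Stop at
the first common cut at or after $j'$, which is $f$.
\item Rewrite slots $a+1,\dots,f$ according to the new message.
\end{itemize}
By Lemma~\ref{lem:window}, the result is exactly $\enc(\tilde x^n)$. The one
exception is when the updater meets an old run that has overflowed, and it then
reports failure. That run is the last one and is reached only if $f=m$, so even
in this case no slot beyond $f$ is read.

\begin{example}
Take $k=4$, and suppose that an update raises $\ell_4$ from $2$ to $4$.
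\[
\begin{array}{l|cccccccc}
\text{slot}&1&2&3&4&5&6&7&8\\\hline
\text{old length}&3&6&3&2&5&3&2&4\\
\text{old backlog}&0&2&1&0&1&0&0&0\\
\text{new backlog}&0&2&1&1&2&1&0&0
\end{array}
\]
The old runs are $\{1\}$, $\{2,3,4\}$, $\{5,6\}$, $\{7\}$ and $\{8\}$. Here
$a=1$, $e=4$ and $f=\tilde e=7$, so the updater rewrites slots $2$ to $7$.
\end{example}

\subsection{Bounds on run lengths and overflow}
Hoeffding's inequality~\cite{Hoeffding} states that i.i.d.\ variables
$Y_1,\dots,Y_\nu$ with values in $[0,M]$ satisfy, for $\delta>0$,
\[
\Pr[Y_1+\dots+Y_\nu\ge\nu(\bE Y_1+\delta)]\le\exp(-2\nu\delta^2/M^2).
\]
Fix $p$ with $H+\eps\le R$. Let $M$ be the larger of $1$ and
$\max_{x:p(x)>0}\log(1/p(x))$, and put
\[
\theta=\exp\Big(-\frac1{8M^2}\Big)<1,\qquad
K=1+\sum_{t\ge1}(t+1)^2\theta^t<\infty .
\]
Both constants depend only on $p$.

\begin{lemma}\label{lem:runs}
Let $N_j$ be the length of the run containing slot $j$ when the message is
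$X^n$. Then $\bE N_j\le K$ for every $j$, and $P_e\le\theta^{g+1}/(1-\theta)$.
\end{lemma}
\begin{proof}
Call an interval of $t\ge1$ blocks \emph{overloaded} if its codewords have
total length greater than $tk$. A fixed interval contains at most $tb$ source
symbols; add independent ones if necessary to get exactly $tb$. Their values
of $\log(1/p(\cdot))$, say $Y_1,\dots,Y_{tb}$, are i.i.d.\ in $[0,M]$ with mean
$H$. By~\eqref{eq:len}, \eqref{eq:k} and $b\eps^2\ge1$,
\[
\Pr[\text{the interval is overloaded}]
\le\Pr\Big[\sum_{i=1}^{tb}Y_i>tb(H+\eps/4)\Big]
\le\exp\Big(-\frac{tb\eps^2}{8M^2}\Big)\le\theta^t .
\]

If $N_j=t+1\ge2$, then by~\eqref{eq:run} the first $t$ blocks of the run
containing $j$ form an overloaded interval. That run has at most $t+1$ possible
starting points. So $\Pr[N_j=t+1]\le(t+1)\theta^t$, which gives $\bE N_j\le K$.

On overflow, the whole last run is overloaded, again by~\eqref{eq:run}. An
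empty block has $\ell\le r\le k$, so this run contains a nonempty block and has
length greater than $g$. Hence $P_e\le\sum_{t>g}\theta^t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\subsubsection{Rate and error probability}
The scheme has rate $R$ and does not depend on $p$. Lemma~\ref{lem:runs}
and~\eqref{eq:g} give $P_e\le2^{-\Omega(n)}$.

\subsubsection{Average local decodability and update efficiency}
Let $\tilde N_{j'}$ be the length of the run containing $j'$ for the new
message. Since $\tilde X^n$ has the law of $X^n$, Lemma~\ref{lem:runs} applies
to it too. We have $j-a\le N_j$, $j'-j\le s/b+1$, $e-j'\le N_{j'}-1$ and
$\tilde e-j'\le\tilde N_{j'}-1$. Therefore
\begin{equation}\label{eq:window}
\bE[e-a]\le s/b+2K,\qquad \bE[f-a]\le s/b+3K .
\end{equation}
Apart from the flag of slot $a$, the local decoder reads only slots
$a+1,\dots,e$, and the updater reads and writes only slots $a+1,\dots,f$. No
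bit needs to be read twice or written twice, and a slot has at most $bR$ bits.
Thus
\[
\davg(s)\le Rs+2KRb+1,\qquad \uavg(s)\le2Rs+6KRb+1 .
\]
The stated bounds follow from $R\le\log|\cX|+1$ and $b=O(1/\eps^2)$.

\subsubsection{Computational complexity}
Encoding or decoding one block takes time depending only on $b$ and $|\cX|$,
and a backlog has $O(\log n)$ bits. Each algorithm therefore spends constant
time per slot that it visits. This gives time $O(n)$ for the global algorithms
and, by~\eqref{eq:window}, expected time $O(s)$ for the local ones. The latter
need time $\Omega(s)$ just to output or read the fragment. \qed

\subsection{Choosing the rate: proof of Corollary~\ref{cor:universal}}
Put $\delta=\eps/4$. The encoder counts the letters of $x^n$, computes the
empirical entropy to within $\delta/4$, and calls the result $\hat H$. It sets
$\hat R=\delta(\lceil\hat H/\delta\rceil+2)$ and stores $\hat R/\delta$ in a
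preamble of fixed length $O(\log(1/\eps))$. It then applies
Theorem~\ref{thm:main} with parameters $(\delta,\hat R)$ in place of
$(\eps,R)$. The other algorithms read the preamble first. Updates leave it
unchanged, so the new message is stored at the same rate.

Let $G$ be the event $|\hat H-H|\le\delta/2$. Entropy is continuous, so
Hoeffding's inequality for the letter frequencies gives
$\Pr[G^c]\le2^{-\Omega(n)}$. On $G$,
\[
H+\tfrac32\delta\le\hat R<H+\tfrac72\delta ,
\]
so the codeword has at most $n(H+\eps)$ bits when $n$ is large. Moreover,
$\hat R$ is one of the two multiples of $\delta$ in this range, and
Theorem~\ref{thm:main} applies to $p$ at each of them. The contribution of $G$
to the error probability, or to any expected cost, is thus at most the sum of
the bounds for these two fixed rates, plus the cost of reading the preamble.
Outside $G$, every operation takes $O(n)$ probes and time, which contributes
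$o(1)$ to its expectation. \qed

\section{Concluding remarks}\label{sec:conclusion}
A single queue is enough for constant average local decoding and update at
rates near entropy. The updater produces exactly the codeword that the encoder
would produce at the same rate, so the layout does not deteriorate with use.
After $T$ random updates at positions fixed in advance, the probability that
any of the $T+1$ messages has overflowed is at most $(T+1)P_e$.

As in~\cite{VT}, the guarantees are averages over the source. An unlikely
message can create a run of length $\Theta(m)$, so the argument does not give
constant worst-case costs; see~\cite{VCT} for that problem. We also leave open
the best possible dependence of $\davg(1)$ and $\uavg(1)$ on $\eps$.

\begin{thebibliography}{99}
\bibitem{VT} S.~Vatedka and A.~Tchamkerten, ``Local decode and update for big
data compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~9,
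pp.~5790--5805, 2020. arXiv:1909.06444.
\bibitem{Patrascu} M.~P\u{a}tra\c{s}cu, ``Succincter,'' in \emph{Proc. IEEE
FOCS}, 2008.
\bibitem{BHKLZ} G.~E. Blelloch, Y.~Hu, W.~Kuszmaul, T.~Li, and R.~Zhou,
``Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space,''
arXiv:2608.06066, 2026.
\bibitem{KMV} S.~Kamparaju, S.~Mastan, and S.~Vatedka, ``Low-complexity
compression with random access,'' in \emph{Proc. IEEE SPCOM}, 2022.
\bibitem{MCW} A.~Mazumdar, V.~Chandar, and G.~W. Wornell, ``Local recovery in
data compression for general sources,'' in \emph{Proc. IEEE ISIT}, 2015.
\bibitem{TBW} K.~Tatwawadi, S.~S. Bidokhti, and T.~Weissman, ``On universal
compression with constant random access,'' in \emph{Proc. IEEE ISIT}, 2018.
\bibitem{MM} A.~Montanari and E.~Mossel, ``Smooth compression, Gallager bound
and nonlinear sparse-graph codes,'' in \emph{Proc. IEEE ISIT}, 2008.
\bibitem{VCT} S.~Vatedka, V.~Chandar, and A.~Tchamkerten, ``$O(\log\log n)$
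worst-case local decoding and update efficiency for data compression,'' in
\emph{Proc. IEEE ISIT}, 2020. arXiv:2001.08679.
\bibitem{Jelinek} F.~Jelinek, ``Buffer overflow in variable length coding of
fixed rate sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~3, 1968.
\bibitem{Lindley} D.~V. Lindley, ``The theory of queues with a single server,''
\emph{Proc. Cambridge Philos. Soc.}, vol.~48, no.~2, 1952.
\bibitem{RK} D.~W. Redmill and N.~G. Kingsbury, ``The EREC: An error-resilient
technique for coding variable-length blocks of data,'' \emph{IEEE Trans. Image
Process.}, vol.~5, no.~4, 1996.
\bibitem{CF} D.~Cantone and S.~Faro, ``The many qualities of a new directly
accessible compression scheme,'' arXiv:2303.18063, 2023.
\bibitem{Cleary} J.~G. Cleary, ``Compact hash tables using bidirectional linear
probing,'' \emph{IEEE Trans. Comput.}, vol.~C-33, no.~9, 1984.
\bibitem{PPR} A.~Pagh, R.~Pagh, and M.~Ru\v{z}i\'c, ``Linear probing with
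constant independence,'' \emph{SIAM J. Comput.}, vol.~39, no.~3, 2009.
\bibitem{Cover} T.~M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans.
Inf. Theory}, vol.~19, no.~1, 1973.
\bibitem{Davisson} L.~D. Davisson, ``Universal noiseless coding,'' \emph{IEEE
Trans. Inf. Theory}, vol.~19, no.~6, 1973.
\bibitem{Hoeffding} W.~Hoeffding, ``Probability inequalities for sums of
bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, no.~301,
pp.~13--30, 1963.
\end{thebibliography}
\end{document}
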